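\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cK}{\mathcal{K}}
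\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Crossed product decompositions of Poisson enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a Poisson Hopf algebra over any field and let $\fa=B^+/(B^+)^2$. We show that the universal enveloping algebra $B^e$ is a bicrossproduct of $B$ and $U(\fa)$. In particular, the crossed product decomposition of L\"u, Wang and Zhuang needs neither pointedness nor a cocycle. We then determine how far such decompositions extend. If a Poisson bialgebra coacts on a finitely generated Poisson algebra $A$ in characteristic zero, then $A^e$ is a crossed product with $U(\fa)$ if and only if the action is infinitesimally free. Sufficiency holds for every $A$ and every field, whereas necessity fails in each positive characteristic. Finally, for a finitely generated Poisson bialgebra $B$ with connected spectrum, $B^e$ is a crossed product of $B$ and $U(\fa)$ exactly when $B$ has an antipode.
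\end{abstract}

\maketitle

\section{Introduction}

Poisson Hopf algebras are the coordinate rings of affine Poisson group schemes, and they occur as semiclassical limits of quantum groups. The Poisson modules over such an algebra $B$ are the modules over its universal enveloping algebra $B^e$, which is a bialgebra by a theorem of Oh \cite{Oh}. In \cite{LWZ}, L\"u, Wang and Zhuang compared $B^e$ with its quotient $\cH(B)=B^e/B^eB^+$. They constructed an injective map $\Upsilon\colon B^e\to B\otimes\cH(B)$, proved that it is bijective when $B$ is \emph{pointed}, and deduced in that case that
$$B^e\cong B\#_\sigma\cH(B)$$
as algebras, for some cocycle $\sigma$ \cite[Theorem 6.23, Proposition 6.25]{LWZ}. They left open the surjectivity of $\Upsilon$ for other $B$, such as $\mathcal O(SL_2)$, and they did not determine $\sigma$.

Geometry suggests what to expect. The invariant $1$-forms on a Poisson Lie group are closed under the bracket \cite{We}, so the cotangent Lie algebroid is a transformation Lie algebroid; see \cite{Lu}. For a complex Poisson algebraic group this yields a smash product decomposition of the algebra $B^e$. More generally, a Poisson action of $G$ on $X$ gives a Lie algebroid morphism $T^*X\to\mathfrak g^*$; see \cite{Xu} and \cite[Proposition 1.8]{FI}. We use the algebraic form of this morphism to describe the whole Hopf algebra $B^e$ with no hypothesis on $B$, and to decide which Poisson actions lead to a crossed product.

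Here is an outline of the results. Section \ref{pre} fixes notation and identifies $\cH(B)$ with $U(\fa)$, where $\fa=B^+/(B^+)^2$. Section \ref{examples} attaches to a Poisson $B$-comodule algebra $A$ a coaction of $U(\fa)$ on $A^e$ and a map $\mu\colon\Omega_A\to A\otimes\fa$, and it lists some examples. In Section \ref{crossed} we prove that if $\mu$ is surjective, then
\begin{equation}\label{introcrossed}
A^e\cong V(A,\ker\mu)\#_\sigma U(\fa),
\end{equation}
where $V$ denotes the enveloping algebra of a Lie--Rinehart algebra (Theorem \ref{sufficient}). The model for this is the decomposition attached to an extension of Lie algebras \cite{BCM}, which was generalized to extensions of projective Lie--Rinehart algebras in \cite{BKS}. In our situation $\ker\mu$ need be neither projective nor an ideal.

Section \ref{hopf} treats the case $A=B$. For \emph{every} Poisson Hopf algebra $B$ the map $\Upsilon$ is bijective, and it is an isomorphism of Hopf algebras
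$$B^e\cong B\blacktriangleright\!\!\triangleleft\, U(\fa)$$
onto a bicrossproduct with explicit action and coaction (Theorem \ref{main}). Thus the algebra is a smash product and the coalgebra is a smash coproduct. We also compute the antipode. As observed in \cite{BZ, GHLW}, the formula $Sh=hS$ used in \cite{Oh, LWZ} is problematic, and we find the term that it lacks. The same section removes the pointedness and grading hypotheses from the decomposition $(\gr B)^e\cong R^e\#(kG)^e$ of \cite[Theorem 7.10]{LWZ}.

Sections \ref{diff} and \ref{converse} are concerned with the converse of (\ref{introcrossed}), which is the harder direction. In characteristic zero and for finitely generated $A$, Theorem \ref{criterion} states that
$$A^e \text{ is a crossed product with } U(\fa)\iff \mu \text{ is surjective.}$$
For an algebraic Poisson group acting on an affine Poisson variety, the condition says that all stabilizers are finite. The obstruction at a point with infinite stabilizer comes from singularity theory: a power series $f$ with a critical point admits no differential operator $u$ with $[u,f]=1$. The equivalence fails in every positive characteristic. Even so, we prove over any field that the antipode is indispensable. A finitely generated Poisson bialgebra with connected spectrum satisfies the conclusion of the theorem of L\"u, Wang and Zhuang only if it is a Hopf algebra (Theorem \ref{bialgebra}).

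We work over a field $k$, of arbitrary characteristic unless we say otherwise, and $\otimes$ means $\otimes_k$. Algebras are nonzero and Poisson algebras are commutative. Statement numbers in \cite{LWZ} refer to the arXiv version.

\section{Preliminaries}\label{pre}

\subsection{Cleft extensions}
We write $\Delta(c)=c_1\otimes c_2$ for a comultiplication and $a\mapsto a_0\otimes a_1$ for a right coaction. Let $H$ be a Hopf algebra and $T$ a right $H$-comodule algebra. One calls $T$ \emph{cleft} if there is a convolution invertible colinear map $\gamma\colon H\to T$. This holds if and only if $T$ is a crossed product $T^{\co H}\#_\sigma H$ with invertible cocycle. It is also equivalent to $T^{\co H}\subset T$ being Galois with the \emph{normal basis property}, the latter meaning that $T\cong T^{\co H}\otimes H$ as left $T^{\co H}$-modules and right $H$-comodules \cite[Theorems 7.2.2 and 8.2.4]{Mo}. If $\gamma$ can be chosen to be an algebra map, then $T$ is a smash product $T^{\co H}\#H$.

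For enveloping algebras of Lie algebras there is a simple test, which goes back to Bell \cite{Be}.

\begin{lemma}\label{cleft}
Let $\fa$ be a Lie algebra and let $T$ be a right $U(\fa)$-comodule algebra with coaction $\lambda$. The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is cleft.
\item[(b)] $T$ has the normal basis property over its coinvariants.
\item[(c)] $T$ is an injective comodule.
\item[(d)] For every $x\in\fa$ there is $u\in T$ with $\lambda(u)=u\otimes1+1\otimes x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Under (c), the unit $k\to T$ extends to a colinear map $U(\fa)\to T$, and the image of $x$ is the element required in (d). Under (d), choose such an element $u_i$ for each member $x_i$ of an ordered basis of $\fa$. Send each ordered monomial $x^\alpha$ to $u^\alpha$. This map is colinear by the binomial formula. It is convolution invertible because it sends $1$ to $1$ and $U(\fa)$ has coradical $k$ \cite[Lemma 5.2.10]{Mo}.
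\end{proof}

\subsection{Poisson enveloping algebras}
For a Poisson algebra $A$, the algebra $A^e$ is generated by the algebra $A$ and by elements $h_a$, depending linearly on $a\in A$, subject to
\begin{equation}\label{relations}
[h_a,h_b]=h_{\{a,b\}},\qquad [h_a,b]=\{a,b\},\qquad h_{ab}=ah_b+bh_a.
\end{equation}
It acts on $A$ by multiplication and by $h_a\cdot b=\{a,b\}$. We put
$$\xi\colon A^e\to A,\qquad \xi(z)=z\cdot1.$$
This is a map of left $A^e$-modules which is the identity on $A$.

The enveloping algebra $V(A,L)$ of a Lie--Rinehart algebra $(A,L)$ is universal among algebras that receive an algebra map from $A$ and a left $A$-linear Lie map from $L$ satisfying $[X,a]=X(a)$ \cite{Ri, H}. The K\"ahler differentials $\Omega_A$ form a Lie--Rinehart algebra with $[da,db]=d\{a,b\}$ and $(da)(b)=\{a,b\}$. There is an isomorphism $V(A,\Omega_A)\cong A^e$ sending $da$ to $h_a$ \cite[Proposition 5.7]{LWZ}. We use the same letter for an element of $\Omega_A$ and for its image in $A^e$, without assuming that this map is injective. Giving $A$ degree $0$ and $\Omega_A$ degree $1$ defines a filtration of $A^e$ whose associated graded algebra is commutative.

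\subsection{The quotient $\cH(B)$}
Let $B$ be a Poisson bialgebra, that is, a Poisson algebra and a bialgebra for which $\Delta$ is a Poisson map. Then $\epsilon(\{a,b\})=0$ for all $a,b$ \cite[\S2.2]{LWZ}. Hence $k1+(B^+)^2$ is a Lie ideal of $B$, and we set
$$\fa=B/(k1+(B^+)^2)\cong B^+/(B^+)^2,\qquad U=U(\fa).$$
Writing $\overline b$ for the class of $b$, we have $\overline{ab}=\epsilon(a)\overline b+\epsilon(b)\overline a$ and $[\overline a,\overline b]=\overline{\{a,b\}}$. By \cite[Theorem 10]{Oh}, $B^e$ is a bialgebra containing $B$ as a subbialgebra, with
$$\Delta(h_b)=b_1\otimes h_{b_2}+h_{b_1}\otimes b_2,\qquad\epsilon(h_b)=0.$$
The next lemma is \cite[Proposition 6.10]{LWZ} when $B$ is a finitely generated Hopf algebra in characteristic zero.

\begin{lemma}\label{quotient}
For any Poisson bialgebra $B$, the formulas $\pi(b)=\epsilon(b)$ and $\pi(h_b)=\overline b$ define a surjective bialgebra map $\pi\colon B^e\to U$ with kernel $B^eB^+$. Thus $\cH(B)\cong U$.
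\end{lemma}
\begin{proof}
Since $[h_a,b]\in B^+$, the space $B^eB^+=B^+B^e$ is the ideal generated by $B^+$. Replace each $b\in B$ by $\epsilon(b)$ in (\ref{relations}). The second relation becomes trivial, the third says that $h$ factors through $\fa$, and the first then presents $U(\fa)$. Finally $(\pi\otimes\pi)\Delta(h_b)=1\otimes\overline b+\overline b\otimes1$.
\end{proof}

\section{Examples of Poisson comodule algebras}\label{examples}

Let $B$ be a Poisson bialgebra. A \emph{Poisson $B$-comodule algebra} is a Poisson algebra $A$ with a right coaction $A\to A\otimes B$ that is a map of Poisson algebras. Apply the functor $(-)^e$ to the coaction and use $(A\otimes B)^e\cong A^e\otimes B^e$ (see \cite{Oh} or \cite[\S2]{GHLW}). This makes $A^e$ a $B^e$-comodule algebra, with
$$a\mapsto a_0\otimes a_1,\qquad h_a\mapsto h_{a_0}\otimes a_1+a_0\otimes h_{a_1}.$$
Composing with $\pi$ gives a coaction $\lambda\colon A^e\to A^e\otimes U$. The words ``cleft'' and ``coinvariant'' refer to $\lambda$ unless another coaction is named. Explicitly,
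\begin{equation}\label{lambda}
\lambda(a)=a\otimes1,\qquad \lambda(X)=X\otimes1+\mu(X)\qquad(a\in A,\ X\in\Omega_A),
\end{equation}
where $\mu$ is the $A$-linear map
$$\mu\colon\Omega_A\to A\otimes\fa,\qquad \mu(da)=a_0\otimes\overline{a_1}.$$

\begin{definition}
The coaction of $B$ on $A$ is \emph{infinitesimally free} if $\mu$ is surjective.
\end{definition}

Give $A\otimes\fa$ the $A$-bilinear bracket, and let $\Omega_A$ act on its first factor. The following identity is the algebraic form of the Lie algebroid morphism $T^*X\to\mathfrak g^*$.

\begin{lemma}\label{MC}
For $X,Y\in\Omega_A$ we have $\mu([X,Y])=X\mu(Y)-Y\mu(X)+[\mu(X),\mu(Y)]$.
\end{lemma}
\begin{proof}
The difference of the two sides is $A$-bilinear, so we may take $X=da$ and $Y=db$. The coaction is a Poisson map, and therefore
\begin{align*}
\mu(d\{a,b\})&=\{a_0,b_0\}\otimes\overline{a_1b_1}+a_0b_0\otimes\overline{\{a_1,b_1\}}\\
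&=\{a,b_0\}\otimes\overline{b_1}-\{b,a_0\}\otimes\overline{a_1}+a_0b_0\otimes[\overline{a_1},\overline{b_1}].\qedhere
\end{align*}
\end{proof}

For any $A$ we define
$$\Upsilon=(\xi\otimes\id)\lambda\colon A^e\to A\otimes U.$$
It is left $A$-linear and right $U$-colinear.

\begin{example}
Take $A=B$ with the coaction $\Delta$. Then $\Upsilon(z)=z\cdot(1\otimes1)$ in the tensor product of the $B^e$-modules $B$ and $U$. So $\Upsilon$ is a $B^e$-module map with $\Upsilon(b)=b\otimes1$ and $\Upsilon(h_b)=b_1\otimes\overline{b_2}$. It is therefore the map denoted by $\Upsilon$ in \cite[Section 6]{LWZ}.
\end{example}

In the next three examples $B$ is a polynomial algebra on primitive generators, with zero bracket.

\begin{example}\label{heis}
Let $A=k[x,y,c]$, with $\{x,y\}=c$ and $c$ Poisson central, and let $B=k[t_1,t_2]$ coact by
$$x\mapsto x\otimes1+1\otimes t_1,\qquad y\mapsto y\otimes1+1\otimes t_2,\qquad c\mapsto c\otimes1.$$
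Then $\mu$ is surjective with kernel $A\,dc$.
\end{example}

\begin{example}\label{ham}
Suppose that $k$ has characteristic $0$. Let $A=k[x_1,\dots,x_n,y_1,\dots,y_n]$ with the symplectic bracket $\{y_i,x_j\}=\delta_{ij}$, and fix $f\in k[x_1,\dots,x_n]$. Let $B=k[t]$ coact by fixing each $x_i$ and sending $y_i$ to $y_i\otimes1+\partial_if\otimes t$. Then $\mu$ is surjective exactly when $f$ has no critical point over $\overline k$. On generators one checks that $\lambda=\exp([-,f]\otimes\overline t\,)$. So condition (d) of Lemma \ref{cleft} asks for $u\in A^e$ with $[u,f]=1$.
\end{example}

\begin{example}\label{charp}
Suppose that $k$ has characteristic $p>0$. Let $A=k[x,y]/(x^p,y^p)$ with $\{y,x\}=1$, and let $B=k[t]$ coact by
$$x\mapsto x\otimes1,\qquad y\mapsto y\otimes1+x^{p-1}\otimes t.$$
The image of $\mu$ is $x^{p-1}A\otimes\fa$, so this coaction is not infinitesimally free.
\end{example}

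\section{Crossed product decompositions of $A^e$}\label{crossed}

In this section $B$ is a Poisson bialgebra and $A$ is a Poisson $B$-comodule algebra with $\mu$ surjective. Choose a linear map $s\colon\fa\to\Omega_A$ with $\mu s(x)=1\otimes x$, and put
$$\cK=\ker\mu,\qquad E=\mu^{-1}(1\otimes\fa)=\cK\oplus s(\fa).$$
Then $\Omega_A=\cK\oplus As(\fa)$, and $As(\fa)\cong A\otimes\fa$. By Lemma \ref{MC}, $\cK$ is a Lie--Rinehart subalgebra of $\Omega_A$, and $E$ is a Lie subalgebra over $k$ in which $\cK$ is an ideal with quotient $\fa$.

Let $W=V(A,\cK)$ and let $i\colon\cK\to W$ be the canonical map. For $X\in E$, the rules $a\mapsto X(a)$ and $i(Y)\mapsto i([X,Y])$ respect the defining relations of $W$. In this way $E$ acts on $W$ by derivations, and $Y\in\cK$ acts as $\ad i(Y)$. Form the smash product $P=W\#U(E)$ and set
$$Y'=1\#Y-i(Y)\#1\qquad(Y\in\cK).$$
These elements commute with $W$. For $X\in E$ and $Y,Z\in\cK$ they satisfy
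\begin{equation}\label{prime}
[1\#X,Y']=[X,Y]',\qquad [Y',Z']=[Y,Z]'.
\end{equation}
In particular, if $\cK'$ is the space of all $Y'$, then $\cK'P$ is a two-sided ideal of $P$.

\begin{lemma}\label{presentation}
The natural algebra map $P\to A^e$ induces an isomorphism $P/\cK'P\cong A^e$.
\end{lemma}
\begin{proof}
The natural map kills $\cK'$. To construct an inverse, let $\psi\colon\Omega_A\to P/\cK'P$ be the $A$-linear map given by $\psi(Y)=i(Y)\#1$ on $\cK$ and by $\psi(as(x))=a\#s(x)$ on $As(\fa)$. For every $X\in E$ we have $\psi(X)=1\#X$ in the quotient. Hence $\psi$ preserves brackets on $E$, and $[\psi(X),a]=X(a)$ for $X\in E$.

Both properties extend to $\Omega_A=AE$. This is clear for the second. For the first, use the identity
$$[aX,bY]=ab[X,Y]+aX(b)Y-bY(a)X,$$
which holds for $X,Y\in E$ and also for their images under $\psi$. The universal property of $V(A,\Omega_A)$ now gives an algebra map $A^e\to P/\cK'P$. The two maps are mutually inverse on generators.
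\end{proof}

\begin{theorem}\label{sufficient}
Let $B$ be a Poisson bialgebra over any field and let $A$ be a Poisson $B$-comodule algebra whose coaction is infinitesimally free. Put $\cK=\ker\mu$.
\begin{enumerate}
\item[(1)] $A^e$ is a free left $V(A,\cK)$-module. For any ordered basis $\{x_i\}$ of $\fa$, the ordered monomials $s(x)^\alpha$ in the elements $s(x_i)$ form a basis.
\item[(2)] $(A^e)^{\co U}=V(A,\cK)$, and $A^e\cong V(A,\cK)\#_\sigma U(\fa)$ as comodule algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose an ordered $k$-basis $\{Y_j\}$ of $\cK$. By the Poincar\'e--Birkhoff--Witt theorem for $E$, the monomials $Y^\beta s(x)^\alpha$ form a left $W$-basis of $P$. Replacing each $Y_j$ by $Y_j'$ changes a monomial only by terms of lower degree in $U(E)$. So the monomials $Y'^\beta s(x)^\alpha$ also form a left $W$-basis. Now $\cK'$ commutes with $W$ and is a Lie algebra by (\ref{prime}). Hence $\cK'P$ is the $W$-span of the monomials with $\beta\neq0$, and (1) follows from Lemma \ref{presentation}.

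By (\ref{lambda}), the elements of $W$ are coinvariant and $\lambda(s(x))=s(x)\otimes1+1\otimes x$. Thus $A^e$ is cleft by Lemma \ref{cleft}. Moreover the bijection $W\otimes U\to A^e$, $w\otimes x^\alpha\mapsto ws(x)^\alpha$, is colinear, so $W$ is the whole algebra of coinvariants.
\end{proof}

\begin{corollary}\label{bijective}
Suppose that $\mu$ is bijective. Then $s$ is a Lie map, and it extends to a colinear algebra map $j\colon U\to A^e$. The map
$$A\#U\to A^e,\qquad a\#v\mapsto aj(v),$$
where $x\in\fa$ acts on $A$ as $s(x)$, is an isomorphism of comodule algebras with inverse $\Upsilon$.
\end{corollary}
\begin{proof}
Here $\cK=0$, so $W=A$ and $s\colon\fa\to E$ is an isomorphism of Lie algebras. The isomorphism is that of Lemma \ref{presentation}, and $j$ is colinear by (\ref{lambda}). Since $\xi j=\epsilon$, we get $\Upsilon(aj(v))=a\,\xi j(v_1)\otimes v_2=a\otimes v$.
\end{proof}

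\begin{remark}
When $\cK\ne0$, the cocycle in Theorem \ref{sufficient} cannot always be removed. In Example \ref{heis} the algebra of coinvariants is the commutative polynomial ring $W=A[h_c]$. A colinear algebra map $U\to A^e$ would send $\overline{t_1}$ and $\overline{t_2}$ to commuting elements $h_x+v$ and $h_y+w$ with $v,w\in W$. But their commutator is $h_c+[h_x,w]-[h_y,v]\in h_c+cW$, which is not zero.
\end{remark}

\section{The structure of $B^e$}\label{hopf}

Throughout this section $B$ is an arbitrary Poisson Hopf algebra.

\subsection{The bicrossproduct}
The first lemma is the familiar trivialization of $\Omega_B$ by invariant forms.

\begin{lemma}\label{invariant}
For $A=B$ the map $\mu$ is bijective, and $s(\overline b)=S(b_1)\,db_2$.
\end{lemma}
\begin{proof}
Put $\ell(b)=S(b_1)\,db_2$. Since $B$ is commutative, $\ell(ab)=\epsilon(a)\ell(b)+\epsilon(b)\ell(a)$, so $\ell$ factors through $\fa$. The identities $\mu\ell(b)=1\otimes\overline b$ and $b_1\ell(b_2)=db$ show that $c\otimes\overline b\mapsto c\,\ell(b)$ is inverse to $\mu$.
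\end{proof}

\begin{lemma}\label{xi}
The map $\xi\colon B^e\to B$ is a coalgebra map.
\end{lemma}
\begin{proof}
Let $B^e$ act on $B\otimes B$ through its comultiplication. Then $b$ acts as multiplication by $\Delta(b)$, and $h_b$ acts as $\{\Delta(b),-\}$. So $\Delta\colon B\to B\otimes B$ is a $B^e$-module map, and $\Delta(z\cdot1)=(z_1\cdot1)\otimes(z_2\cdot1)$. Likewise $\epsilon\colon B\to k$ is a $B^e$-module map, whence $\epsilon\xi=\epsilon$.
\end{proof}

Corollary \ref{bijective} provides an algebra map $j\colon U\to B^e$ with $j(\overline b)=S(b_1)h_{b_2}$, and $\pi j=\id$. We define
$$\delta=(\pi\otimes\xi)\Delta j\colon U\to U\otimes B,\qquad\delta(v)=v^{(0)}\otimes v^{(1)}.$$

\begin{theorem}\label{main}
Let $B$ be a Poisson Hopf algebra over any field, let $\fa=B^+/(B^+)^2$ and let $U=U(\fa)\cong\cH(B)$.
\begin{enumerate}
\item[(1)] The formula $\overline b\triangleright c=S(b_1)\{b_2,c\}$ makes $B$ a $U$-module algebra, and
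$$\Upsilon\colon B^e\to B\#U$$
is an isomorphism of $U$-comodule algebras, with inverse $b\#v\mapsto bj(v)$.
\item[(2)] The map $\delta$ makes $U$ a right $B$-comodule coalgebra. It is determined by $\delta(1)=1\otimes1$ and
$$\delta(\overline b)=\overline{b_2}\otimes S(b_1)b_3,\qquad
\delta(xv)=x^{(0)}v^{(0)}\otimes x^{(1)}v^{(1)}+v^{(0)}\otimes x\triangleright v^{(1)}$$
for $x\in\fa$ and $v\in U$. Under $\Upsilon$, the comultiplication of $B^e$ becomes the smash coproduct
$$\Delta(b\#v)=\bigl(b_1\#(v_1)^{(0)}\bigr)\otimes\bigl(b_2(v_1)^{(1)}\#v_2\bigr).$$
\item[(3)] $B^e$ has a bijective antipode. It extends the antipode of $B$ and satisfies
$$S(h_b)=h_{S(b)}-S(b_1)\{b_2,S(b_3)\}.$$
\end{enumerate}
Thus $B^e$ is the bicrossproduct Hopf algebra $B\blacktriangleright\!\!\triangleleft\, U(\fa)$ in the sense of \cite[\S6.2]{Ma}.
\end{theorem}
\begin{proof}
Part (1) is Corollary \ref{bijective} together with Lemma \ref{invariant}. It implies that
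\begin{equation}\label{factor}
z=\xi(z_1)\,j\pi(z_2)\qquad\text{for all }z\in B^e.
\end{equation}

For (2), we compute
\begin{equation}\label{deltaj}
\Delta j(\overline b)=(S(b_2)\otimes S(b_1))(b_3\otimes h_{b_4}+h_{b_3}\otimes b_4)
=1\otimes j(\overline b)+j(\overline{b_2})\otimes S(b_1)b_3.
\end{equation}
This gives the formula for $\delta(\overline b)$. The formula for $\delta(xv)$ follows by applying $\pi\otimes\xi$ to $\Delta j(x)\Delta j(v)$, because $\pi$ is an algebra map and $\xi$ is a left $B^e$-module map.

By (\ref{deltaj}) we have $\Delta j(U)\subset j(U)\otimes B^e$. Lemma \ref{xi} therefore shows that $\delta$ is a coaction. Let $z=j(v)$. The map $j\pi$ is the identity on $j(U)$, so (\ref{factor}) gives
$$\Delta(z)=j\pi(z_1)\otimes\xi(z_2)\,j\pi(z_3).$$
Since $j$ is colinear, $z_1\otimes\pi(z_2)=j(v_1)\otimes v_2$. Consequently
\begin{equation}\label{smashco}
\Delta j(v)=j\bigl((v_1)^{(0)}\bigr)\otimes (v_1)^{(1)}j(v_2),
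\end{equation}
and multiplying by $\Delta(b)$ yields the smash coproduct formula. Applying $\pi\otimes(\pi\otimes\xi)\Delta$ to (\ref{smashco}) gives
$$(\Delta\otimes\id)\delta(v)=(v_1)^{(0)}\otimes (v_2)^{(0)}\otimes (v_1)^{(1)}(v_2)^{(1)}.$$
Also $(\epsilon\otimes\id)\delta=\xi j=\epsilon$. So $U$ is a comodule coalgebra.

For (3), equation (\ref{factor}) says that $\id=\xi*(j\pi)$ in the convolution algebra $\End(B^e)$. Each factor is a coalgebra map into a Hopf algebra followed by an algebra map. The factors are therefore invertible, with inverses $S\xi$ and $jS\pi$. Hence $B^e$ has the antipode $(jS\pi)*(S\xi)$, which agrees with that of $B$ on $B$. From $(\pi\otimes\xi)\Delta(h_b)=\overline{b_1}\otimes b_2$ we obtain
$$S(h_b)=-S(b_1)h_{b_2}S(b_3)=-S(b_1)S(b_3)h_{b_2}-S(b_1)\{b_2,S(b_3)\}.$$
Expanding $h_{b_1S(b_2)}=0$ by (\ref{relations}) shows that $h_{S(b)}=-S(b_1)S(b_3)h_{b_2}$, and the formula follows. Finally, the algebra map $S^2$ fixes $B$ and changes each $h_b$ by an element of $B$. It induces the identity on the associated graded algebra, so it is bijective.
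\end{proof}

\begin{remark}
Parts of this are accessible by other routes. For complex Poisson algebraic groups, the smash product in (1) can be read off from \cite{We, Lu} and \cite[Proposition 5.7]{LWZ}. The existence of \emph{some} crossed product decomposition for non-pointed $B$ also follows from Lemma \ref{cleft} and the injectivity statement in \cite[Corollary 6.7]{LWZ}. The proof above uses no flatness and no choice of bases, since it relies on Lemma \ref{presentation} only when $\cK=0$. Hence Theorem \ref{main} remains valid when $k$ is any commutative ring.
\end{remark}

\begin{example}
The last term in Theorem \ref{main}(3) can be nonzero even for pointed $B$. Let $B=k[g^{\pm1},x]$, where $g$ is group-like, $\Delta(x)=x\otimes1+g\otimes x$ and $\{x,g\}=gx$. Then $S(h_x)=h_{S(x)}-g^{-1}x$. This agrees with \cite[Theorem 1.2]{GHLW}, by which $Sh=hS$ defines an antipode only if $\{S(b_1),b_2\}=0$ for all $b$.
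\end{example}

\subsection{Comodule algebras containing $B$}
The following result applies to every Poisson Hopf algebra $C$ with a split Poisson Hopf projection onto $B$. The case in which $C$ is the associated graded algebra of a pointed Poisson Hopf algebra and $B=kG$ is \cite[Theorem 7.10(2)]{LWZ}.

\begin{proposition}
Let $C$ be a Poisson $B$-comodule algebra admitting a colinear Poisson algebra map $\iota\colon B\to C$. Then $R=C^{\co B}$ is a Poisson subalgebra of $C$, and $C^e\cong R^e\#B^e$.
\end{proposition}
\begin{proof}
The algebra $R$ is the equalizer of two Poisson maps, so it is a Poisson subalgebra. By the fundamental theorem of Hopf modules, $C\cong B\otimes R$ as algebras. Hence $\Omega_C=(C\otimes_B\Omega_B)\oplus(C\otimes_R\Omega_R)$. By Lemma \ref{invariant}, $\mu$ maps the first summand isomorphically onto $C\otimes\fa$, and it kills the second. So Theorem \ref{sufficient} gives $(C^e)^{\co U}=V(C,\cK)$ with $\cK=C\otimes_R\Omega_R$.

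The natural map $C\otimes_RR^e\to V(C,\cK)$ is surjective. It is also injective. Indeed, $C\otimes_RR^e$ is a $V(C,\cK)$-module on which $dr$ acts by $c\otimes v\mapsto\{r,c\}\otimes v+c\otimes h_rv$, and acting on $1\otimes1$ gives a left inverse. Thus multiplication identifies $B\otimes R^e$ with $(C^e)^{\co U}$.

On this subspace, the coaction of $B^e$ is induced by the comultiplication of the factor $B$. Since $(C^e)^{\co B^e}\subset(C^e)^{\co U}$, we conclude that $(C^e)^{\co B^e}=R^e$. Finally $\iota^e\colon B^e\to C^e$ is a colinear algebra map, and $B^e$ is a Hopf algebra by Theorem \ref{main}. So $C^e\cong R^e\#B^e$.
\end{proof}

\section{Differential operators and critical points}\label{diff}

Example \ref{ham} shows that a converse to Theorem \ref{sufficient} must contain a statement about the equation $[u,f]=1$. We prove that statement here.

A \emph{differential operator of order at most $d$} on a commutative ring $T$ is an additive map whose $(d+1)$-fold commutators with elements of $T$ vanish. We use the following standard facts \cite[\S16.8]{EGA}. Such an operator extends uniquely to every localization of $T$. It maps $I^{m+d}$ into $I^m$ for every ideal $I$, so it also extends to the $I$-adic completion. The operators of order at most $d$ from $T$ to a $T$-module $M$ form the module
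$$\Diff^d(T,M)=\Hom_T(\mathcal P^d_T,M),$$
where $\mathcal P_T^d$ is the module of principal parts over $\mathbb Z$. This module is finitely generated if $T$ is a localization of a finitely generated ring.

We also need a theorem of Kunz \cite{Ku}. Let $(\Lambda,\fm)$ be a noetherian local ring of characteristic $p$, and let $\fm^{[p]}$ be the ideal generated by the $p$-th powers of the elements of $\fm$. Then $\Lambda$ is regular if and only if $\Lambda/\fm^{[p]}$ has length $p^{\dim\Lambda}$.

\begin{lemma}\label{modp}
Let $(\Lambda,\fm)$ be a regular local ring of characteristic $p$ with finite residue field, and let $f\in\fm^2$. No differential operator $u$ of order less than $p$ on $\Lambda$ satisfies $[u,f]=1$.
\end{lemma}
\begin{proof}
Suppose that $u$ exists, so that $f\neq0$. For $a\in\Lambda$, the commutator $[u,a^p]$ is the $p$-fold commutator of $u$ with $a$, which vanishes. Hence $u$ acts on the finite $\mathbb F_p$-vector space $M=\Lambda/\fm^{[p]}$, and $f^p=0$ on $M$.

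If $v\in M$ and $fv=0$, then $fu^iv=-iu^{i-1}v$ for all $i\geq1$. So $f^{p-1}u^{p-1}v=\pm(p-1)!\,v$, and $v\in f^{p-1}M$. It follows that every Jordan block of $f$ on $M$ has size $p$. Since $M$ has length $p^{\dim\Lambda}$, the quotient $M/fM$ has length $p^{\dim\Lambda-1}$. By Kunz's theorem $\Lambda/(f)$ is regular, which is impossible for $0\ne f\in\fm^2$.
\end{proof}

\begin{proposition}\label{critical}
Let $F$ be a field of characteristic $0$, let $O=F[[z_1,\dots,z_r]]$ with maximal ideal $\fn$, and let $f\in\fn^2$. No differential operator $u$ on $O$ satisfies $[u,f]=1$.
\end{proposition}

If $[u,f]=1$, then $u-u(1)$ sends $f^{m+1}$ to $(m+1)f^m$. So for convergent series and analytic operators, the proposition follows from a theorem of Brian\c{c}on and Maisonobe \cite{BM}, which says that only smooth germs have Bernstein--Sato polynomial $s+1$. We need the formal case, and we give a direct proof.

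\begin{proof}
Suppose that there is a counterexample, and choose one with $r$ minimal, allowing all fields $F$ and operators that need not be $F$-linear. Then $f\ne0$, so $r\geq1$. Let $u$ have order at most $d$. Put $f_i=\partial f/\partial z_i$ and $J=(f_1,\dots,f_r)\subset\fn$.

\emph{Step 1. The ideal $J$ contains a power of $\fn$.} If not, there is a prime $\fq\supset J$ with $\dim O/\fq=1$. The normalization of $O/\fq$ is $F'[[\tau]]$, with $F'$ finite over $F$. By the chain rule, the image of $f$ in this ring has derivative zero. It also has no constant term, so $f\in\fq$.

We may assume that $z_1\notin\fq$, and then $O/\fq$ is finite over $F[[z_1]]$. For $i\geq2$, let $q_i\in F[[z_1]][z_i]$ be the minimal polynomial of the image of $z_i$. Then $q_i\in\fq$ and $\partial q_i/\partial z_i\notin\fq$, while $\partial q_i/\partial z_l=0$ for $l\neq1,i$. Writing $\kappa$ for the residue field of $O_\fq$, we see that the $\kappa$-linear map
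$$\fq O_\fq/\fq^2O_\fq\to\kappa^{r-1},\qquad g\mapsto(\partial g/\partial z_2,\dots,\partial g/\partial z_r),$$
is surjective. Both sides have dimension $r-1$, so it is bijective. As $J\subset\fq$, this forces $f\in\fq^2O_\fq$.

The completion of $O_\fq$ is a power series ring in $r-1$ variables over $\kappa$, and the extension of $u$ to it still satisfies $[u,f]=1$. This contradicts the minimality of $r$.

\emph{Step 2. We may assume that $f$ is a polynomial.} This is Samuel's finite determinacy argument \cite{Sa}. By Step 1, a sufficiently long truncation of $f$ has the form $f+\sum g_{il}f_if_l$ with $g_{il}\in\fn$. Introduce unknowns $w_{il}$ and put $\eta_i=\sum_lw_{il}f_l$. Taylor's formula gives
$$f(z+\eta)=f+\sum_{i,l}\bigl(w_{il}+Q_{il}(z,w)\bigr)f_if_l,\qquad Q_{il}\in(w)^2F[[z,w]].$$
By the formal implicit function theorem, the equations $w_{il}+Q_{il}(z,w)=g_{il}$ have a solution with all $w_{il}\in\fn$. Then $\eta_i\in\fn^2$, so $z\mapsto z+\eta$ is an automorphism of $O$ taking $f$ to its truncation. We replace $f$ and $u$ by their transforms.

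\emph{Step 3. Descent.} Choose a finitely generated subring $R\subset F$ with $f\in R[z]$, and let $T$ be the localization of $R[z]$ at the prime ideal $(z)=(z_1,\dots,z_r)$. The map $T\to O$ is faithfully flat, and $\mathcal P^d_T$ is finitely presented. Hence
$$\Diff^d(T,O)=O\otimes_T\Diff^d(T,T).$$
Consider the $T$-linear endomorphism $v\mapsto[v,f]$ of $\Diff^d(T,T)$. The restriction of $u$ to $T$ shows that $1$ lies in its image after tensoring with $O$. By faithful flatness, there is $v\in\Diff^d(T,T)$ with $[v,f]=1$.

\emph{Step 4. Reduction modulo $p$.} Since $\mathcal P^d_{R[z]}$ is finitely generated, $v$ maps $R[z]$ into $R[z][1/c]$ for some $c\in R[z]$ with $c(0)\neq0$. It therefore preserves $R[z][1/c]$ and all its localizations inside $T$. After inverting one nonzero element of $R$, we may assume that $R$ is smooth over $\mathbb Z$ and that $c(0)$ and $d!$ are units in $R$.

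Let $\mathfrak r$ be a maximal ideal of $R$. Its residue field is finite, of some characteristic $p>d$. The ring $\Lambda=R[z]_{(\mathfrak r,z)}/(p)$ is regular local, and the image of $f$ lies in the square of its maximal ideal. Moreover $v$ induces a differential operator of order at most $d$ on $\Lambda$ with $[v,f]=1$. This contradicts Lemma \ref{modp}.
\end{proof}

\section{Cleft extensions and infinitesimal freeness}\label{converse}

In this section $B$ is a Poisson bialgebra and $A$ is a Poisson $B$-comodule algebra that is finitely generated as a commutative algebra. We write $L=\Omega_A$. For an algebra map $\chi\colon A\to k$ we put
$$\mu_\chi=(\chi\otimes\id)\mu\colon L\to\fa.$$

\begin{lemma}\label{fibres}
If $k$ is algebraically closed and every $\mu_\chi$ is surjective, then $\mu$ is surjective.
\end{lemma}
\begin{proof}
Since $L$ is finitely generated, the surjectivity of one $\mu_\chi$ gives $\dim\fa<\infty$. So the cokernel of $\mu$ is finitely generated, and it vanishes by the Nullstellensatz and Nakayama's lemma.
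\end{proof}

The constructions of $A^e$, $\lambda$ and $\mu$ commute with extension of the base field, and the surjectivity of $\mu$ can be checked after such an extension.

\subsection{Characteristic zero}
Assume that $k$ has characteristic $0$. Fix $\chi\colon A\to k$, with kernel $\fm$. We let $A^e$ act on the functions on the formal symplectic leaf through $\chi$, which we construct by coinduction as in \cite{Bl}.

The space $L_0=\{X\in L: X(A)\subset\fm\}$ is a Lie subalgebra of $L$ over $k$. It contains $\fm L$, so it has finite codimension $n$. Let $U(L)$ be the enveloping algebra of $L$ as a Lie algebra over $k$, and put
$$O=\{\varphi\in U(L)^*:\varphi(L_0U(L))=0\}.$$
This is an algebra under convolution. If $X_1,\dots,X_n$ span a complement of $L_0$, the Poincar\'e--Birkhoff--Witt theorem shows that $\varphi\mapsto\sum_\alpha\varphi(X^\alpha)z^\alpha/\alpha!$ is an isomorphism $O\cong k[[z_1,\dots,z_n]]$. Thus $\varphi$ is a unit if $\varphi(1)\neq0$, and $\varphi$ lies in the square of the maximal ideal $\fn$ if it vanishes on $k1+L$. The formula $(\theta(X)\varphi)(w)=\varphi(wX)$ defines a Lie map $\theta\colon L\to\Der_k(O)$.

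Let $M$ be a $U(L)$-module and let $\eta\in M^*$ vanish on $L_0M$. Then
$$\widehat\eta\colon M\to O,\qquad\widehat\eta(m)(w)=\eta(wm),$$
is a map of $U(L)$-modules. In particular we obtain $\widehat\chi\colon A\to O$. It is an algebra map, since $L$ acts on $A$ by derivations.

\begin{lemma}\label{leaf}
The maps $\widehat\chi$ and $\theta$ extend to an algebra map $\theta$ from $A^e$ to the ring of differential operators on $O$.
\end{lemma}
\begin{proof}
We have $[\theta(X),\widehat\chi(a)]=\widehat\chi(X(a))$, so it remains to show that the operators
$$D(a,X)=\theta(aX)-\widehat\chi(a)\theta(X)$$
vanish. Let $\mathcal D$ be their span. The identity $[\theta(Y),D(a,X)]=D(Y(a),X)+D(a,[Y,X])$ shows that $[\theta(L),\mathcal D]\subset\mathcal D$. For $\varphi\in O$ we have
$$(D(a,X)\varphi)(1)=\varphi\bigl((a-\chi(a))X\bigr)=0,$$
because $\fm L\subset L_0$. For $D\in\mathcal D$, $w\in U(L)$ and $Y\in L$ we also have
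$$(D\varphi)(wY)=([\theta(Y),D]\varphi)(w)+(D\theta(Y)\varphi)(w).$$
Induction on the degree of $w$ now gives $(D\varphi)(w)=0$ for all $D$, $\varphi$ and $w$.
\end{proof}

By Lemma \ref{MC}, the restriction of $\mu_\chi$ to $L_0$ is a Lie map. So $\fb=\mu_\chi(L_0)$ is a Lie subalgebra of $\fa$. Let
$$N=\{g\in U^*:g(\fb U)=0\},$$
a left $U$-module via $(xg)(v)=g(vx)$. Through $\lambda$, the space $M=A\otimes N$ is an $A^e$-module. If $\mu(X)=\sum_i\mu_i(X)\otimes x_i$, then
$$X(a\otimes g)=X(a)\otimes g+\sum_i a\mu_i(X)\otimes x_ig.$$
The functional $\eta(a\otimes g)=\chi(a)g(1)$ vanishes on $L_0M$, by the definitions of $L_0$ and $N$. It satisfies $\eta(am)=\chi(a)\eta(m)$, so the Leibniz rule gives $\widehat\eta(am)=\widehat\chi(a)\widehat\eta(m)$. For $g\in N$ we set
$$f_g=\widehat\eta(1\otimes g)\in O.$$
Then
\begin{equation}\label{jets}
f_g(1)=g(1),\qquad f_g(X)=g(\mu_\chi(X))\quad(X\in L).
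\end{equation}

\begin{lemma}\label{intertwine}
Let $z\in A^e$ and write $\lambda(z)=z_0\otimes z_1$. For every $g\in N$ we have $\theta(z)\circ f_g=f_{z_1g}\circ\theta(z_0)$ as operators on $O$.
\end{lemma}
\begin{proof}
Since $\lambda$ is an algebra map, the elements $z$ for which the identity holds for all $g$ form a subalgebra. This subalgebra contains $A$. It also contains each $X\in L$, because
$$[\theta(X),f_g]=\widehat\eta\bigl(X(1\otimes g)\bigr)=\sum_i\widehat\chi(\mu_i(X))\,f_{x_ig}.\qedhere$$
\end{proof}

We can now prove the converse of Theorem \ref{sufficient}.

\begin{theorem}\label{criterion}
Suppose that $k$ has characteristic $0$. Let $B$ be any Poisson bialgebra and let $A$ be a finitely generated Poisson $B$-comodule algebra. The following are equivalent.
\begin{enumerate}
\item[(1)] The coaction is infinitesimally free.
\item[(2)] $A^e\cong V(A,\ker\mu)\#_\sigma\cH(B)$ as comodule algebras, for some cocycle $\sigma$.
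\item[(3)] $A^e$ is a crossed product of its coinvariants with $\cH(B)$.
\item[(4)] $A^e$ has the normal basis property over its coinvariants.
\item[(5)] $A^e$ is an injective $\cH(B)$-comodule.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{sufficient} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. By Lemma \ref{cleft}, each of (3), (4) and (5) is equivalent to condition (d) of that lemma. So assume (d). It persists under field extension, so we may take $k$ algebraically closed. By Lemma \ref{fibres}, it suffices to show that each $\mu_\chi$ is surjective.

Suppose that $x\in\fa\setminus\mu_\chi(L)$. Take an ordered basis of $\fa$ that begins with a basis of $\fb$, continues to a basis of $\mu_\chi(L)$, and contains $x$. Let $g\in U^*$ be the coefficient of $x$ in the corresponding basis of ordered monomials. The space $\fb U$ is spanned by the monomials that involve a basis element of $\fb$, so $g\in N$. Moreover
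$$g(1)=0,\qquad g(\mu_\chi(L))=0,\qquad (xg)(1)=g(x)=1.$$
By (\ref{jets}), $f_g\in\fn^2$ and $f_{xg}$ is a unit of $O$.

Choose $u\in A^e$ with $\lambda(u)=u\otimes1+1\otimes x$. Lemma \ref{intertwine} gives $[\theta(u),f_g]=f_{xg}$. Hence the differential operator $f_{xg}^{-1}\theta(u)$ has commutator $1$ with $f_g$. This contradicts Proposition \ref{critical}.
\end{proof}

\begin{corollary}
Let $G$ be an affine algebraic Poisson group over an algebraically closed field of characteristic $0$, with Lie algebra $\mathfrak g$. Let $X$ be an affine Poisson variety with a Poisson action of $G$. Then $\mathcal O(X)^e$ is a crossed product of its coinvariants with $U(\mathfrak g^*)$ if and only if every point of $X$ has finite stabilizer.
\end{corollary}
\begin{proof}
The map $\mu_\chi$ is dual to the differential of the orbit map at the point $\chi$. It is therefore surjective exactly when the stabilizer of $\chi$ has zero Lie algebra. Now apply Lemma \ref{fibres} and Theorem \ref{criterion}.
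\end{proof}

\begin{remark}
We do not know whether the finite generation of $A$ can be dropped from Theorem \ref{criterion}. It is not needed for (1)$\Rightarrow$(2).
\end{remark}

\subsection{Positive characteristic}
The assumption on the characteristic cannot be dropped.

\begin{proposition}
In Example \ref{charp}, the algebra $A^e$ is a smash product of its coinvariants with $U$, although $\mu$ is not surjective.
\end{proposition}
\begin{proof}
We have $\lambda(h_y)=h_y\otimes1+x^{p-1}\otimes\overline t$ and $[h_y,x]=1$. Jacobson's formula reads $(a+b)^p=a^p+b^p+(\ad a)^{p-1}(b)$ whenever the elements $(\ad a)^i(b)$, $i\ge0$, commute with one another. Thus
$$\lambda(h_y^p)=h_y^p\otimes1+x^{p(p-1)}\otimes\overline t^{\,p}+(p-1)!\otimes\overline t=h_y^p\otimes1-1\otimes\overline t.$$
So $\overline t\mapsto-h_y^p$ defines a colinear algebra map $U=k[\overline t]\to A^e$.
\end{proof}

The converse does hold in every characteristic if the coinvariants are as small as possible.

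\begin{proposition}\label{small}
Let $k$ be any field and let $A$ be a finitely generated Poisson $B$-comodule algebra. If $A^e$ is cleft and $(A^e)^{\co U}=A$, then $\mu$ is surjective.
\end{proposition}
\begin{proof}
We may assume that $k$ is algebraically closed. Fix $\chi$ with kernel $\fm$. For a basis $\{x_i\}$ of $\fa$, choose $u_i\in A^e$ with $\lambda(u_i)=u_i\otimes1+1\otimes x_i$. After subtracting $\xi(u_i)$, we may assume that $\xi(u_i)=0$. For $X\in L$, the element $X-\sum_i\mu_i(X)u_i$ is coinvariant and is killed by $\xi$, so it is zero. Hence $\ker\mu_\chi$ maps into $\fm A^e$.

Let $X_1,\dots,X_m\in L$ map to a basis of $\mu_\chi(L)$, so that $L=\sum_lkX_l+\ker\mu_\chi$. In a product of elements of $L$, any factor may be moved to the left at the cost of terms of lower degree. By induction on the degree, $A^e/\fm A^e$ is therefore spanned by the ordered monomials $X^\alpha$.

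The map $\Upsilon_\chi=(\chi\otimes\id)\Upsilon\colon A^e\to U$ kills $\fm A^e$, so its image is spanned by the elements $\Upsilon_\chi(X^\alpha)$. By (\ref{lambda}), the leading term of $\Upsilon_\chi(X^\alpha)$ in the symmetric algebra $\gr U$ is $\prod_l\mu_\chi(X_l)^{\alpha_l}$. These leading terms are linearly independent. It follows that the image of $\Upsilon_\chi$ meets $\fa$ exactly in $\mu_\chi(L)$. But $\Upsilon_\chi(u_i)=x_i$ for all $i$. So $\mu_\chi$ is surjective, and Lemma \ref{fibres} applies.
\end{proof}

\subsection{Poisson bialgebras}
We return to $A=B$ and show that the existence of an antipode, the one hypothesis left in Theorem \ref{main}, is necessary.

\begin{theorem}\label{bialgebra}
Let $B$ be a finitely generated Poisson bialgebra over any field, with no idempotents other than $0$ and $1$. The following are equivalent.
\begin{enumerate}
\item[(1)] $B$ is a Hopf algebra.
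\item[(2)] $\Upsilon\colon B^e\to B\otimes\cH(B)$ is bijective.
\item[(3)] $B\subset B^e$ is a cleft $\cH(B)$-extension, that is, $B^e\cong B\#_\sigma\cH(B)$ as comodule algebras containing $B$.
\end{enumerate}
In characteristic $0$, these conditions also hold if and only if $B^e$ is an injective $\cH(B)$-comodule.
\end{theorem}
\begin{proof}
Theorem \ref{main} gives (1)$\Rightarrow$(2). Under (2), the coinvariants are $B$ and the normal basis property holds, so (3) follows from Lemma \ref{cleft}. Condition (3) implies injectivity. By Proposition \ref{small}, it also implies that $\mu$ is surjective, and in characteristic $0$ injectivity alone does so by Theorem \ref{criterion}. It remains to prove that $B$ has an antipode when $\mu$ is surjective.

The monoid scheme $M=\Spec B$ is connected and has a rational point, so it is geometrically connected. Its group of units $M^\times$ is an open subscheme \cite[II, \S2, 3.6]{DG}, and we must show that $M^\times=M$. For this we may assume that $k$ is algebraically closed.

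Suppose that $M^\times\ne M$. Then $M^\times$ is not closed in $M$. Let $G$ be its reduced identity component. Finitely many translates of $G$ cover $M^\times$, so $G$ is not closed either. The boundary $Z=\overline G\setminus G$ is thus nonempty. It is stable under right multiplication by $G$, and $\dim Z<\dim G$. Hence a closed point $z\in Z$ has a stabilizer of positive dimension in $G$. The differential at $1$ of the map $M\to M$, $g\mapsto zg$, is therefore not injective. Its transpose is $\mu_z$, and this contradicts the surjectivity of $\mu$.
\end{proof}

\begin{remark}
Both hypotheses on $B$ are needed. Let $B$ be the algebra of functions on a finite monoid that is not a group. Alternatively, in characteristic $p$, let $B=k[x^{1/p^\infty}]$ with all monomials group-like. Give $B$ the zero bracket. In either case $\Omega_B=0$, so $B^e=B$ and $\cH(B)=k$, but $B$ has no antipode.
\end{remark}

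\end{document}
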